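# A short proof of nonlinear stability for periodic Lugiato–Lefever waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus, Johnson, Perkins and de Rijk proved that diffusively spectrally stable periodic waves of the Lugiato–Lefever equation are nonlinearly stable under perturbations that are small in $L^1\cap H^4$. Their proof, and its simplification by Zumbrun, pass to a quasilinear equation and then recover the lost derivatives. We give a proof that stays with the original semilinear equation. The phase is an explicit linear function of the perturbation, and the one cancellation that is needed follows from Leibniz's rule. We obtain the full theorem, with smallness required only in $L^1\cap H^1$. The linear estimates are proved as well.

## 1. Introduction

Consider the Lugiato–Lefever equation
$$
\psi_t=-i\beta\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F,\qquad x\in\mathbb R,
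$$
with $\alpha,\beta\in\mathbb R$ and $F>0$. Identifying $\mathbb C$ with $\mathbb R^2$, we write it as
$$
\psi_t=D\psi_{xx}+f(\psi),\qquad D=\begin{pmatrix}0&\beta\\-\beta&0\end{pmatrix},\tag{1}
$$
where $f$ is a cubic polynomial map. Let $\phi$ be a smooth $T$-periodic stationary solution, and put $B(x)=f'(\phi(x))$. The perturbation $u=\psi-\phi$ solves
$$
u_t=Au+N(u),\qquad A=D\partial_x^2+B,\qquad N(u)=f(\phi+u)-f(\phi)-Bu.\tag{2}
$$
The operator $A$ acts on $L^2(\mathbb R)$, and the Bloch operators $A_\xi=D(\partial_x+i\xi)^2+B$ act on $L^2_{\rm per}(0,T)$. The wave $\phi$ is *diffusively spectrally stable* if:

- **(D1)** $\sigma(A)\subset\{\operatorname{Re}\zeta<0\}\cup\{0\}$.
- **(D2)** There is $\theta>0$ such that $\operatorname{Re}\sigma(A_\xi)\le-\theta\xi^2$ for all $\xi\in[-\pi/T,\pi/T)$.
- **(D3)** $0$ is an algebraically simple eigenvalue of $A_0$, with eigenfunction $\phi'$.

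Condition (D2) also holds at $\xi=\pi/T$, since $A_{\pm\pi/T}$ are unitarily equivalent. Condition (D3) forces $\beta\neq0$, since for $\beta=0$ all smooth stationary solutions are constant.

**Theorem.** *Assume (D1)–(D3). There are $\varepsilon,M>0$ with the following property. If $v_0\in L^1(\mathbb R)\cap H^4(\mathbb R)$ and*
$$
E:=\|v_0\|_{L^1}+\|v_0\|_{H^1}<\varepsilon,
$$
*then there are functions*
$$
u,\gamma\in C([0,\infty),H^4)\cap C^1([0,\infty),H^2),\qquad u(0)=v_0,\quad\gamma(0)=0,
$$
*with $\gamma$ real-valued, such that $\psi=\phi+u$ is the unique global solution of (1) with $\psi(0)=\phi+v_0$, and for all $t\ge0$,*
$$
\|\psi(t)-\phi\|_{H^1}+\|\gamma(t)\|_{L^2}\le ME(1+t)^{-1/4},
$$
$$
\|\psi(\cdot-\gamma(\cdot,t),t)-\phi\|_{L^2}+\|\gamma_x(t)\|_{H^3}+\|\gamma_t(t)\|_{H^2}\le ME(1+t)^{-3/4}.
$$

This contains the main theorem of [5], which has the larger norm $\|v_0\|_{L^1\cap H^4}$ in place of $E$.

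### Previous proofs

Linear stability was proved by Haragus, Johnson and Perkins [4]. The nonlinear proof in [5] follows the modulation method of Johnson, Noble, Rodrigues and Zumbrun [7]. It defines $\gamma$ by a nonlinear integral equation, which needs its own local existence theory. It then estimates $\psi(x-\gamma,t)-\phi(x)$, which solves a quasilinear equation. The lost derivatives are recovered by combining tame $H^4$ bounds on $u$, mean value inequalities, and integration by parts in the Bloch representation.

The simplest earlier proof known to us is Zumbrun's [14]. It keeps the implicit phase and the quasilinear equation. It recovers the derivatives by a nonlinear damping estimate for a modified energy of $\psi(x,t)-\phi(x+\gamma)$, together with a comparison of the Sobolev norms of the two modulated perturbations. It works in $L^1\cap H^3$ and also covers nonlocalized phase shifts, which we do not treat. The later papers [1, 6] use the same scheme.

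### What is new

The proof below has no implicit phase, no change of coordinates in the equation, and no energy estimate. No derivatives are lost, which is why smallness in $L^1\cap H^1$ suffices. It rests on two observations.

1. At the expected decay rates, $\|N(u)\|_{H^1}\lesssim\|u\|_{L^\infty}\|u\|_{H^1}\lesssim t^{-3/4}$. This is already enough for all exponentially damped modes. Only the scalar amplitude $g$ of the critical mode needs a cancellation, because $\|N(u)\|_{L^1}\lesssim t^{-1/2}$ is not an integrable bound.

2. The forcing of $g$ is the Taylor remainder of $f$ at $\phi$, paired with an adjoint eigenfunction. We slide the base point of this remainder from $\phi(x)$ to $\phi(x+g)$ along the translates of $\phi$. Up to terms of size $t^{-3/2}$ in $L^1$, the forcing then becomes an expression that can be integrated exactly (Lemma 2).

Several ingredients are borrowed. The splitting into critical and damped Bloch modes goes back to Schneider [11]. The principle that only derivatives of the phase should enter the nonlinearity is that of [2, 7]. The correction $Q$ in Section 3 acts as a normal form in the sense of Shatah [12]; a different normal form for periodic patterns was used by Scheel and Wu [10]. The use of the Gearhart–Prüss theorem for this equation follows [4, 13].

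No result of these papers is used. We need only semilinear local existence, the Bloch transform, analytic perturbation of a simple eigenvalue, and the Gearhart–Prüss theorem.

**Notation.** We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm and $\hat h(\xi)=\int e^{-i\xi x}h\,dx$. The dot product on $\mathbb C^2$ is bilinear, with no conjugation. Constants in $\lesssim$ and $O(\cdot)$ depend only on the equation, on $\phi$, and on the Sobolev indices involved.

## 2. Linear theory

### The critical mode

The Bloch transform and its inverse are
$$
\check h(\xi,x)=T\sum_{n\in\mathbb Z}e^{-i\xi(x+nT)}h(x+nT),\qquad h(x)=\frac1{2\pi}\int_{-\pi/T}^{\pi/T}e^{i\xi x}\check h(\xi,x)\,d\xi .
$$
Up to a constant factor, this is a unitary map of $L^2(\mathbb R)$ onto $L^2([-\pi/T,\pi/T];L^2_{\rm per})$. It turns $\partial_x$ into $\partial_x+i\xi$ and $A$ into $A_\xi$.

The operators $A_\xi$ have common domain $H^2_{\rm per}$, have compact resolvent, and depend analytically on $\xi$. By (D3) and analytic perturbation theory [8, Ch. VII], there is an interval $I=[-\xi_0,\xi_0]$, with $0<\xi_0<\pi/T$, on which the eigenvalue $0$ continues to a simple eigenvalue $\lambda(\xi)$. Its spectral projection has the form
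$$
\Pi_\xi h=\Phi_\xi\,\frac1T\int_0^Tp_\xi\cdot h\,dx,\qquad \Phi_\xi:=\Pi_\xi\phi'\ne0 .
$$
Here $\lambda$ is analytic, and by elliptic regularity $\Phi_\xi$ and $p_\xi$ are analytic in $\xi$ with values in every $H^k_{\rm per}$. Since $A$ is real, $p_{-\xi}=\overline{p_\xi}$. Using (D2), we have on $I$
$$
\operatorname{Re}\lambda(\xi)\le-\theta\xi^2,\qquad|\lambda(\xi)|\lesssim|\xi|,\qquad\|\Phi_\xi-\phi'\|_{H^1_{\rm per}}\lesssim|\xi|.\tag{3}
$$

The function $p_\xi$ is an eigenfunction of the transpose of $A_\xi$. Equivalently, $P_\xi(x):=e^{-i\xi x}p_\xi(x)$ solves
$$
D^{\top}P_\xi''+B^{\top}P_\xi=\lambda(\xi)P_\xi.\tag{4}
$$
It is bounded, as is each of its $x$-derivatives, uniformly for $\xi\in I$.

For $h\in L^1\cap L^2$ and bounded $T$-periodic $b$ we have
$$
\int_{\mathbb R}e^{-i\xi x}b\cdot h\,dx=\frac1T\int_0^Tb\cdot\check h(\xi,x)\,dx .
$$
Taking $b=p_\xi$ and $b=p_\xi'-i\xi p_\xi$, and using Cauchy–Schwarz and unitarity, we get
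$$
\Big\|\int P_\xi\cdot h\,dx\Big\|_{L^2(I)}+\Big\|\int P_\xi'\cdot h\,dx\Big\|_{L^2(I)}\lesssim\|h\|_2.\tag{5}
$$

Define the scalar *critical amplitude* $\ell h$ by
$$
\widehat{\ell h}(\xi)=\mathbf 1_I(\xi)\int P_\xi\cdot h\,dx .
$$
By (5), $\ell$ extends to a bounded map $L^2\to H^k$ for every $k$. It maps $\mathbb R^2$-valued functions to real functions, and $\widehat{\ell Ah}=\lambda\,\widehat{\ell h}$ for $h\in H^2$.

Let $\Pi$ be the bounded projection on $L^2(\mathbb R)$ with Bloch fibres $\mathbf 1_I(\xi)\Pi_\xi$. It commutes with $A$. The Bloch transform of $\Pi h-\phi'\ell h$ is $(\Phi_\xi-\phi')\widehat{\ell h}(\xi)$, so (3) gives
$$
\|\Pi h-\phi'\ell h\|_{H^1}\lesssim\|\partial_x\ell h\|_2.\tag{6}
$$

### The damped modes

The operator $A$ is a bounded perturbation of the skew-adjoint operator $D\partial_x^2$. Hence it generates a $C_0$-group on each $H^k$.

**Lemma 1.** *There is $\mu>0$ such that $\|e^{tA}(1-\Pi)h\|_{H^1}\lesssim e^{-\mu t}\|h\|_{H^1}$ for all $t\ge0$.*

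*Proof.* The Gearhart–Prüss theorem ([9]; [3, Theorem V.1.11]) says that a $C_0$-semigroup on a Hilbert space decays exponentially in norm if the resolvent of its generator exists and is uniformly bounded on $\operatorname{Re}\zeta\ge0$. We verify this for the restriction of $A$ to $\ker\Pi\subset L^2$.

*Large $\zeta$.* In the coordinates $h_1\pm ih_2$, with $\phi$ regarded as complex-valued,
$$
A=-1+\begin{pmatrix}iL&0\\0&-iL\end{pmatrix}+V,\qquad V=\begin{pmatrix}0&i\phi^2\\-i\bar\phi^2&0\end{pmatrix},\qquad L=-\beta\partial_x^2-\alpha+2|\phi|^2 .
$$
Put $G_\pm=(\zeta+1\mp iL)^{-1}$ and $G=\operatorname{diag}(G_+,G_-)$. Since $L$ is self-adjoint,
$$
\|G_\pm\|=\operatorname{dist}(\zeta+1,\pm i\sigma(L))^{-1}\le1 .
$$
Since $\sigma(L)$ lies in a half-line, at least one of these two distances is at least $|\zeta|-c$, for a constant $c$. The matrix $V$ is off-diagonal, so
$$
\|(VG)^2\|\le\|\phi\|_\infty^4\|G_+\|\,\|G_-\|\le\tfrac12
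$$
for $|\zeta|\ge\rho$, if $\rho$ is large. For these $\zeta$, the resolvent
$$
(\zeta-A)^{-1}=G(1+VG)\big(1-(VG)^2\big)^{-1}
$$
exists and is uniformly bounded. It commutes with $\Pi$, so it restricts to $\ker\Pi$.

*Bounded $\zeta$.* On $\ker\Pi$ the operator $A$ agrees with $A-\Pi$, which also commutes with $\Pi$. The fibres of $A-\Pi$ belong to the two families
$$
A_\xi-\Pi_\xi\quad(|\xi|\le\xi_0),\qquad A_\xi\quad(\xi_0\le|\xi|\le\pi/T).
$$
Subtracting $\Pi_\xi$ moves $\lambda(\xi)$ to $\lambda(\xi)-1$ and leaves the rest of the spectrum unchanged. Thus all these operators have spectrum in $\{\operatorname{Re}\zeta<0\}$. For $\xi\neq0$ this follows from (D2). For $\xi=0$ it follows from (D1), (D3) and the inclusion $\sigma(A_0)\subset\sigma(A)$, which one sees by cutting off periodic eigenfunctions.

In each family the resolvent is continuous in $(\zeta,\xi)$. By compactness it is uniformly bounded for $\operatorname{Re}\zeta\ge0$, $|\zeta|\le\rho$. Hence so is $(\zeta-A+\Pi)^{-1}$.

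We conclude that $e^{tA}(1-\Pi)$ decays exponentially on $L^2$. It commutes with $A$, whose graph norm is equivalent to the $H^2$ norm, so it also decays exponentially on $H^2$. Interpolation gives the claim. $\square$

## 3. The equation for the phase

We first recall local existence. For $k\ge1$, the map $u\mapsto f(\phi+u)-f(\phi)$ is Lipschitz on bounded subsets of $H^k$, and the standard product inequality gives
$$
\|f(\phi+u)-f(\phi)\|_{H^k}\lesssim(1+\|u\|_\infty^2)\|u\|_{H^k}.
$$
By the contraction principle, (2) with $u(0)=v_0\in H^4$ has a unique maximal solution
$$
u\in C([0,t_*),H^4)\cap C^1([0,t_*),H^2).
$$
It is a classical solution. By Gronwall's inequality, $t_*=\infty$ if $\|u\|_\infty$ stays bounded.

Set
$$
g:=\ell u .
$$
This function is real and lies in $C^1([0,t_*),H^k)$ for every $k$. Applying $\ell$ to (2) gives
$$
(\partial_t-\lambda(\xi))\,\hat g=\int P_\xi\cdot N(u)\,dx,\qquad\xi\in I.\tag{7}
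$$

We now rewrite the integrand. Fix $\xi\in I$ and write $P=P_\xi$, $\lambda=\lambda(\xi)$. For a parameter $a\in\mathbb R$, define the following functions of $(x,t)$:
$$
\begin{aligned}
w(a)&=\psi-\phi(x+a),\qquad z(a)=\psi_x-\phi'(x+a),\\
n(a)&=P(x+a)\cdot\big[f(\psi)-f(\phi(x+a))-B(x+a)w(a)\big],\\
m(a)&=P'(x+a)\cdot w(a),\\
j(a)&=P'(x+a)\cdot Dz(a)-P''(x+a)\cdot Dw(a).
\end{aligned}
$$
Here $\psi$ is always evaluated at $(x,t)$. Note that $n(0)=P\cdot N(u)$. We write $w(g)$, $z(g)$, and so on, for the values at $a=g(x,t)$.

**Lemma 2.** *Let $q=\int_0^gm(a)\,da$ and $\kappa=\int_0^gj(a)\,da$. Then*
$$
P\cdot N(u)+(\partial_t-\lambda)q-\partial_x\kappa=r,\qquad\text{where}\quad r:=n(g)+g_t\,m(g)-g_x\,j(g).\tag{8}
$$

*Proof.* First let $a$ be independent of $(x,t)$, and evaluate $P,B,\phi$ at $x+a$. Since $\phi(\cdot+a)$ is a stationary solution of (1), the bracket in $n(a)$ equals $w_t-Dw_{xx}-Bw$. By its definition, the $a$-derivative of this bracket is $-B\phi'-B'w+B\phi'=-B'w$. Hence
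$$
\partial_an=P'\cdot(w_t-Dw_{xx}-Bw)-P\cdot B'w .
$$
Differentiating (4) and pairing with $w$ gives
$$
P'\cdot Bw+P\cdot B'w=\lambda P'\cdot w-P'''\cdot Dw .
$$
Therefore
$$
\partial_an=P'\cdot(w_t-\lambda w)-\big(P'\cdot Dw_{xx}-P'''\cdot Dw\big)=(\partial_t-\lambda)m-\partial_xj .
$$
Now integrate from $a=0$ to $a=g(x,t)$. By Leibniz's rule,
$$
n(g)-n(0)=(\partial_t-\lambda)q-g_t\,m(g)-\partial_x\kappa+g_x\,j(g).
$$
This is (8). $\square$

We integrate (8) over $x$. For $a$ between $0$ and $g(x,t)$,
$$
|w(a)|\lesssim|u|+|g|,\qquad|z(a)|\lesssim|u_x|+|g|.\tag{9}
$$
So $\kappa\to0$ as $|x|\to\infty$. The functions $N(u)$, $q$, $r$ and
$$
q_t=g_t\,m(g)+\big(P(x+g)-P(x)\big)\cdot u_t
$$
are bounded by sums of products of two $L^2$ functions, and are continuous in $t$ with values in $L^1$. Put
$$
Q(\xi,t)=\int q\,dx,\qquad R(\xi,t)=\int r\,dx .
$$
Then (7) and (8) give $(\partial_t-\lambda)(\hat g+Q)=R$. That is, on $I$,
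$$
\hat g(t)=e^{\lambda t}\big(\hat g(0)+Q(0)\big)-Q(t)+\int_0^te^{\lambda(t-s)}R(s)\,ds.\tag{10}
$$

**Lemma 3.** *At each time,*
$$
\begin{aligned}
\|R\|_{L^\infty(I)}&\lesssim(1+\|u\|_\infty)\|w(g)\|_2^2+\|z(g)\|_2^2+\|g_t\|_2^2+\|g_x\|_2^2,\\
\|Q\|_{L^\infty(I)}&\lesssim\|g\|_2\,(\|u\|_2+\|g\|_2),\\
\|Q\|_{L^2(I)}&\lesssim\|g\|_\infty(\|u\|_2+\|g\|_2).
\end{aligned}
$$

*Proof.* Taylor's theorem for the cubic map $f$ gives $|n(g)|\lesssim(1+|u|)|w(g)|^2$. Also $|m(g)|+|j(g)|\lesssim|w(g)|+|z(g)|$. This proves the first bound. The second follows from $|q|\lesssim|g|(|u|+|g|)$.

For the third, let $h_a(x)=\operatorname{sgn}(a)\,w(a)$ if $a$ lies between $0$ and $g(x)$, and let $h_a(x)=0$ otherwise. By (9), $\|h_a\|_2\lesssim\|u\|_2+\|g\|_2$. For $a\ne0$, the function $h_a$ has bounded support. By Fubini's theorem and a translation,
$$
Q(\xi)=\int_{|a|\le\|g\|_\infty}\Big(\int P_\xi'(y)\cdot h_a(y-a)\,dy\Big)\,da .
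$$
By (5), the inner integral has $L^2(I)$ norm $\lesssim\|h_a\|_2$. Minkowski's inequality completes the proof. $\square$

## 4. Proof of the theorem

We may assume $0<E\le1$. Let $v=u-g\phi'$, and for $t<t_*$ define
$$
\eta(t)=\sup_{0\le s\le t}\Big[(1+s)^{1/4}\|g(s)\|_2+(1+s)^{3/4}\big(\|g_x(s)\|_2+\|v(s)\|_{H^1}\big)\Big].
$$
This function is continuous and nondecreasing, and $\eta(0)\lesssim E$. We claim that
$$
\eta(t)\le1\quad\Longrightarrow\quad\eta(t)\le C\big(E+\eta(t)^2\big).\tag{11}
$$
Fix such a $t$ and write $\eta=\eta(t)$.

**Step 1: the nonlinear terms.** Consider a time $s\le t$. From $\|g\|_\infty^2\le\|g\|_2\|g_x\|_2$ and $u=v+g\phi'$ we get
$$
\|g\|_\infty+\|u\|_\infty\lesssim\eta(1+s)^{-1/2},\qquad\|u\|_{H^1}\lesssim\eta(1+s)^{-1/4}.\tag{12}
$$
Since $N$ consists of quadratic and cubic terms with smooth periodic coefficients,
$$
\|N(u)\|_{H^1}\lesssim\|u\|_\infty\|u\|_{H^1}\lesssim\eta^2(1+s)^{-3/4}.\tag{13}
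$$
By (7), (3) and (5),
$$
\|g_t\|_2\lesssim\|g_x\|_2+\|N(u)\|_2\lesssim\eta(1+s)^{-3/4}.\tag{14}
$$
Taylor expansion of $\phi$ and $\phi'$ gives
$$
w(g)=v+O(g^2),\qquad z(g)=v_x+g_x\phi'+O(g^2).
$$
As $\|g^2\|_2\le\|g\|_\infty\|g\|_2$, both have $L^2$ norm $\lesssim\eta(1+s)^{-3/4}$. Lemma 3 now yields
$$
\|R(s)\|_{L^\infty(I)}\lesssim\eta^2(1+s)^{-3/2},\qquad\|Q(s)\|_{L^2(I)}\lesssim\eta^2(1+s)^{-3/4}.
$$
At time $0$, the definition of $\ell$ and Lemma 3 give
$$
\|\hat g(0)+Q(0)\|_{L^\infty(I)}\lesssim\|v_0\|_1+\|v_0\|_2^2\lesssim E .
$$

**Step 2: the critical mode.** Let $k\in\{0,1\}$. By (3), $\|\xi^ke^{\lambda t}\|_{L^2(I)}\lesssim(1+t)^{-1/4-k/2}$. So (10) and Plancherel's theorem give
$$
\begin{aligned}
\|\partial_x^kg(t)\|_2&\lesssim\frac{E}{(1+t)^{1/4+k/2}}+\frac{\eta^2}{(1+t)^{3/4}}+\int_0^t\frac{\eta^2\,ds}{(1+t-s)^{1/4+k/2}(1+s)^{3/2}}\\
&\lesssim(E+\eta^2)(1+t)^{-1/4-k/2}.
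\end{aligned}
$$
The integral is estimated by splitting it at $s=t/2$.

**Step 3: the damped modes.** Write $v=(\Pi u-\phi'\ell u)+(1-\Pi)u$. Apply (6) to the first term. Apply Duhamel's formula for (2), Lemma 1 and (13) to the second. With Step 2, this gives
$$
\|v(t)\|_{H^1}\lesssim\|g_x(t)\|_2+e^{-\mu t}E+\int_0^t\frac{e^{-\mu(t-s)}\eta^2}{(1+s)^{3/4}}\,ds\lesssim(E+\eta^2)(1+t)^{-3/4}.
$$
Steps 2 and 3 apply equally at all earlier times, so (11) follows.

**Step 4: closing the estimate.** Enlarge $C$ so that $C\ge1$ and $\eta(0)\le CE$. Let $E<\varepsilon:=1/(4C^2)$. If $\eta(t)=2CE$ at some time, then $\eta(t)\le1$, and (11) gives
$$
2CE\le CE+4C^3E^2<2CE,
$$
a contradiction. By continuity, $\eta<2CE$ on $[0,t_*)$. By (12), $\|u\|_\infty$ is bounded, so $t_*=\infty$. Moreover $\|u(t)\|_{H^1}\lesssim E(1+t)^{-1/4}$.

**Step 5: the stated bounds.** Put $\gamma=(1-e^{-t})g$. Then $\gamma(0)=0$, and $\gamma\in C^1([0,\infty),H^k)$ for every $k$. The Fourier transforms of $\gamma_x$ and $\gamma_t$ are supported in $I$, so their Sobolev norms are controlled by their $L^2$ norms. The bound on $\eta$ and (14) therefore give
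$$
\|\gamma\|_2\lesssim E(1+t)^{-1/4},\qquad\|\gamma_x\|_{H^3}+\|\gamma_t\|_{H^2}\lesssim E(1+t)^{-3/4}.
$$

Finally, suppressing $t$ from the arguments,
$$
\psi(x-\gamma)-\phi(x)=\big[v+e^{-t}g\phi'\big]+\big[\phi(x-\gamma)-\phi(x)+\gamma\phi'(x)\big]+\big[u(x-\gamma)-u(x)\big].
$$
The second bracket is $O(g^2)$. The third is bounded by $\int_{|a|\le\|g\|_\infty}|u_x(x+a)|\,da$, whose $L^2$ norm is at most $2\|g\|_\infty\|u_x\|_2$. Hence, by (12),
$$
\|\psi(\cdot-\gamma)-\phi\|_2\lesssim\|v\|_2+e^{-t}\|g\|_2+\|g\|_\infty\big(\|g\|_2+\|u_x\|_2\big)\lesssim E(1+t)^{-3/4}.
$$
This proves the theorem. $\blacksquare$

**Remark.** The decay estimates hold for every $v_0\in L^1\cap H^1$ with $E<\varepsilon$, where $u\in C([0,\infty),H^1)$ is the mild solution. Indeed, mollifying $v_0$ does not increase $E$. The resulting solutions are uniformly bounded in $H^1$, so by Gronwall's inequality they converge in $C([0,t],H^1)$ for every $t$. By (7), their phases converge in $C^1([0,t],H^k)$ for every $k$. All bounds pass to the limit, using Fatou's lemma for $\psi(\cdot-\gamma)-\phi$. This confirms the expectation stated in [5] that less regular data can be allowed.
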